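\documentclass[shortnote]{jpsj2}
\title{Collisional Tails of Microscopic and Local Energy Flux in Equilibrium State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}

\abst{
The equilibrium tail of the microscopic energy flux $j$ is derived rigorously,
including its prefactor, for the three-dimensional Lennard-Jones system at any
temperature and activity. It is a stretched exponential with a smaller decay
constant than that of the ideal gas, and it is produced by close collisions
rather than by kinetic advection. The flux summed over a volume $V$ has a still
smaller decay constant, which is attained by two particles moving together.
Away from phase coexistence, the logarithmic asymptotics of this sum are obtained
on all scales beyond $V^{1/2}$. They change abruptly from Gaussian to stretched
exponential at a flux of order $V^{3/4}$.
}

\kword{microscopic flux, heat conduction, Lennard-Jones, Gibbs state, large deviation}

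\begin{document}
\maketitle

Heat conduction in Hamiltonian systems can be anomalous\cite{Lepri}, and a
transport coefficient alone does not tell which motions carry the energy.
Shimada, Ogushi, and Ito\cite{SOI} proposed the distribution of the
single-particle energy flux as a finer probe. They obtained the exact equilibrium
law of its kinetic part and treated the interaction by averaging over coordinates.
They attributed the tail of the full flux to the kinetic part, although their
simulation also showed a collision-induced tail in the force term.
Yukawa {\it et al.}\cite{Yukawa} studied the kinetic part in conducting steady
states and left the potential part for later work. To our knowledge the tail of
the full flux has not been determined. In this note we determine it without
averaging over coordinates or expanding in the density. We then treat the flux in
a volume element, where correlations between particles matter.

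We take particles of unit mass in three dimensions at inverse temperature $\beta$.
Space is divided into unit cells centered on $\mathbf{Z}^3$, and $\Lambda$ is a
cube of $V$ cells centered at the origin. The local flux is $J=S/V$, where
$S=\sum_{q_i\in\Lambda}j_i$. Below, $f\sim g$ means $f/g\to1$, and $C$ and $c$ are
positive constants that may change from line to line.

In the ideal gas $j=p^2p/2$, and the Maxwell distribution gives\cite{SOI}
\begin{equation}
\Pr(|j|>t)\sim C\,t^{1/3}e^{-\beta c_0t^{2/3}},\qquad c_0=2^{-1/3}.
\label{ideal}
\end{equation}
The kinetic part of the flux has this same law in an interacting system.

With a pair potential $U$, the flux of particle $i$ is
\begin{align}
j_i&=\Bigl(\frac{p_i^2}{2}+A_i\Bigr)p_i,\qquad A_i=\sum_{k\ne i}M(q_k-q_i),\\
M(y)&=\frac{U(r)}{2}\,\mathbf{1}-\kappa\,rU'(r)\,\hat y\hat y^{T},
\qquad r=|y|,\quad \hat y=y/r .
\end{align}
The term $p_i^2/2$ and the two terms of $M$ give the kinetic advection $j_K$, the
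potential advection $j_U$, and the transfer by the force $j_F$.
Reference~\cite{SOI} uses $\kappa=1$, while the Irving--Kirkwood current\cite{IK}
has $\kappa=1/2$. We consider
\begin{equation}
U(r)=4\epsilon(r^{-12}-r^{-6}),\qquad a\equiv\tfrac12+12\kappa>\tfrac32,
\end{equation}
which covers both conventions. The eigenvalues of $M(y)$ are
$\ell(r)=U/2-\kappa rU'$ along $\hat y$ and $U/2$ across it. We write
\[
h(y)=\|M(y)\|,\quad H_i=\sum_{k\ne i}h(q_k-q_i),\quad \psi(y)=(1+|y|)^{-6}.
\]
Thus $\|A_i\|\le H_i$. For small $r$ we have $h=\ell\sim aU$, and away from the
origin $h+|U|\le C\psi$.

By an {\it equilibrium state} we mean any translation-invariant tempered Gibbs
state of the positions $\omega$, with activity $z$ and density $\rho$, together
with independent Maxwellian momenta. Such states exist for all $z,\beta>0$
\cite{Ruelle}. We use two known properties. The first is the
Georgii--Nguyen--Zessin identity\cite{NZ}. For $F\ge0$, summing over ordered
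tuples $X=(x_1,\dots,x_k)$ of distinct particles,
\begin{equation}
\Bigl\langle\sum_X F(X,\omega\setminus X)\Bigr\rangle
=z^k\!\int\! dX\,\bigl\langle F(X,\omega)e^{-\beta E(X|\omega)}\bigr\rangle ,
\label{gnz}
\end{equation}
where $E(X|\omega)$ is the sum of $U$ over the pairs in $X\cup\omega$ that have a
member in $X$. In particular, the average seen from a typical particle placed at
the origin is
$\langle F\rangle_0=(z/\rho)\langle Fe^{-\beta\sum_{y\in\omega}U(y)}\rangle$.
We denote the corresponding probability by $\Pr_0$. The second property is
Ruelle's superstability estimate\cite{Ruelle}. There are $\gamma,C>0$ such that,
for every finite family $\mathcal F$ of cells with occupation numbers $n_\Delta$,
\begin{equation}
\Bigl\langle\exp\Bigl(\gamma\sum_{\Delta\in\mathcal F}n_\Delta^2\Bigr)\Bigr\rangle
\le e^{C|\mathcal F|}.
\label{ruelle}
\end{equation}

Suppose that $m_\Delta$ points of a fixed tuple $X$ lie in the cell $\Delta$.
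For any $C_0>0$, eq.~(\ref{ruelle}) implies
\begin{equation}
\Bigl\langle\exp\Bigl(C_0\sum_{x\in X}\sum_{y\in\omega}\psi(x-y)\Bigr)\Bigr\rangle
\le\exp\Bigl(C\sum_\Delta m_\Delta^2\Bigr).
\label{psi}
\end{equation}
Indeed, the exponent on the left is at most
$C\sum_{w\in\mathbf{Z}^3}\psi(w)\sum_\Delta m_\Delta n_{\Delta+w}$.
Apply Jensen's inequality to the sum over $w$, with weights proportional to
$\psi(w)$, and use $Cmn\le\gamma n^2+C'm^2$ in the cells with $m_\Delta>0$.

We first treat a single particle. A close neighbor raises the top eigenvalue of
$A$ by about $a$ times its energy cost, and this is a cheaper way to make a large
flux than speed alone. To state the result, put
\begin{align*}
R&=\Bigl(\frac{t}{a-1}\Bigr)^{1/3},& c_1&=\frac{3(a-1)^{1/3}}{2a},\\
\alpha&=\frac{(2a-1)\sqrt\epsilon}{2a^{3/2}},& \nu&=\frac{4a-3}{4a(a-1)}<1,\\
u_0&=\frac{(4a^2-1)\epsilon}{8a^2},&
u_1&=u_0+\frac{(2a-1)^2\epsilon}{48(a-1)(2a-3)} .
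\end{align*}
The surrounding particles enter through one number,
\begin{equation}
Y=\frac{z^2}{\rho}\int_{|e|=1}\frac{de}{4\pi}
\Bigl\langle\exp\Bigl\{-\beta\sum_{y\in\omega}
\Bigl[2U(y)-\frac{e\cdot M(y)e}{a}\Bigr]\Bigr\}\Bigr\rangle .
\end{equation}

\medskip\noindent{\bf Theorem 1.}
{\it In every equilibrium state $0<Y<\infty$, and as $t\to\infty$
\begin{equation}
{\Pr}_0(|j|>t)\sim C_1R^{-5/2}
\exp\Bigl\{-\beta c_1t^{2/3}+\beta\alpha\sqrt{a-\tfrac32}\,R\Bigr\},
\label{thm1}
\end{equation}
where
\begin{equation}
C_1=\frac{2\pi Y\,a^{5/2}(4a\epsilon)^{1/4}e^{\beta u_1}}
{\beta\,[3(a-1)]^{3/2}(1-\nu^2)(a-\frac32)^{5/4}} .
\end{equation}
Conditioned on $|j|>t$, the ratios $|j_K|/|j|$, $|j_U|/|j|$, and $|j_F|/|j|$
converge in probability to
\begin{equation}
\frac1{2(a-1)},\qquad\frac{2a-3}{4a(a-1)},\qquad 1-\nu .
\label{shares}
\end{equation}}

\noindent{\it Proof.}
We find the tail of $\|A\|$, then integrate over the speed, and finally over the
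direction of the momentum.

(i) Write $A=M(x)+B$, where $x$ is the nearest neighbor. Let $H'\ge\|B\|$ be the
sum of $h$ over the other neighbors. On the branch of small $r$, let $u(\lambda)$
be the value of $U(r)$ at which $\ell(r)=\lambda$. Solving the quadratic equation
$\lambda=4\epsilon[ar^{-12}-\frac14(2a+1)r^{-6}]$ for $r^{-6}$ gives
\begin{equation}
u(\lambda)=\lambda/a-\alpha\sqrt\lambda-u_0+O(\lambda^{-1/2}).
\end{equation}
We claim that, for some $\eta>0$ and $L\to\infty$,
\begin{align}
{\Pr}_0(\|A\|>L)&\sim G(L)\equiv
\frac{\pi aY(4a\epsilon)^{1/4}}{3\beta}L^{-5/4}e^{-\beta u(L)},
\label{Atail}\\
\bigl\langle e^{\eta H'};\|A\|>L\bigr\rangle_0&\le C\,G(L).
\label{Aweight}
\end{align}

The change of variable $\lambda=\ell(r)$ turns $r^2e^{-\beta U}|dr|$ into
$g(\lambda)d\lambda$, with
\[
g(\lambda)\sim\tfrac1{12}(4a\epsilon)^{1/4}\lambda^{-5/4}e^{-\beta u(\lambda)},
\qquad(\log g)'\to-\beta/a .
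\]
Fix $0<\eta<2^{-13}\beta/a$. Choose $r_0$ so small that $h=\ell$ is decreasing on
$(0,r_0]$ and $|(\log g)'+\beta/a|\le\eta$ for $\lambda\ge\ell(r_0)$.
For every $\theta>0$ we have $\theta h-\beta U\le C\psi$ on $r\ge r_0$.
By eq.~(\ref{psi}), the event $|x|\ge r_0$ therefore contributes to both claims
less than any exponential in $L$.

For $|x|<r_0$, put $x=re$ and $\ell(r)=L+s$. By eq.~(\ref{gnz}), the contribution
to eq.~(\ref{Atail}) is
\begin{equation}
\frac{z^2}{\rho}\int\! de\!\int\! ds\,g(L+s)
\Bigl\langle\chi\,e^{-\beta\sum_y[U(y)+U(y-x)]}\Bigr\rangle .
\label{rep}
\end{equation}
Here $\chi$ is the indicator that $\|M(x)+B\|>L$ and that all $y\in\omega$ satisfy
$|y|>|x|$. On this event $s>-H'$ and
\[
U(y-x)\ge U_*(y)\equiv\inf\{U(y-x'):|x'|\le\min(|y|,r_0)\}.
\]
Also $g(L+s)/g(L)\le e^{-\beta s/a+\eta|s|}$. After division by $g(L)$, and even
with the extra weight $e^{\eta H'}$, the integrand is thus dominated by a function
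independent of $L$ whose $s$-integral is at most
\[
C\exp\sum_y\bigl[(\beta/a+2\eta)h(y)-\beta U(y)-\beta U_*(y)\bigr].
\]
Near the origin $U_*\sim2^{-12}U$, so the bracket is asymptotic to
$(2\eta a-2^{-12}\beta)U$, which is negative. Hence the bracket is at most $C\psi$
everywhere, and eq.~(\ref{psi}) makes the bound integrable. This proves
eq.~(\ref{Aweight}).

Now let $L\to\infty$ with $\omega,e,s$ fixed. Then $x\to0$ and the spectral gap of
$M(x)$ diverges, so that
\[
\|M(x)+B\|=L+s+e\cdot Be+o(1).
\]
The limiting $s$-integral is
$\int_{-e\cdot Be}^\infty e^{-\beta s/a}ds=(a/\beta)e^{\beta e\cdot Be/a}$.
Dominated convergence in eq.~(\ref{rep}) gives eq.~(\ref{Atail}) and $Y<\infty$.
The integrand of $Y$ is almost surely positive, so $Y>0$.

(ii) Let $j^*=|p|(p^2/2+\|A\|)\ge|j|$ and $\lambda(v)=t/v-v^2/2$. Then
\begin{equation}
{\Pr}_0(j^*>t)=\sqrt{\frac{2\beta^3}{\pi}}\int_0^\infty\! dv\,
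v^2e^{-\beta v^2/2}\,{\Pr}_0(\|A\|>\lambda(v)).
\label{jstar}
\end{equation}
The leading exponent is
\[
f(v)=\frac{v^2}2+\frac{\lambda(v)}a=\frac{a-1}{2a}v^2+\frac{t}{av}.
\]
It satisfies $f''\ge(a-1)/a$ and is minimal at $v=R$, where $f=c_1t^{2/3}$ and
$\lambda(R)=\lambda_*\equiv(a-\frac32)R^2$. For $v=R+\xi$ with $\xi$ fixed,
\begin{align*}
\frac{v^2}2+u(\lambda(v))={}&c_1t^{2/3}-\alpha\sqrt{\lambda_*}-u_0\\
&+\frac{3(a-1)}{2a}\xi^2+\frac{\alpha a\,\xi}{2\sqrt{a-3/2}}+o(1).
\end{align*}

To control large $\xi$, note that eq.~(\ref{Atail}) gives
\[
{\Pr}_0(\|A\|>\lambda)\le Ce^{-\beta\lambda/a+\beta\alpha\sqrt{\lambda_+}}
\]
for all real $\lambda$, where $\lambda_+=\max(\lambda,0)$. For $v\ge R/2$ we have
$\sqrt{\lambda(v)_+}\le\sqrt{\lambda_*}+C|\xi|$, so the exponent exceeds its value
at $R$ by at least $c\xi^2-C$. For $v<R/2$ we have $\lambda\le af$ and
$f\ge\frac{17}{12}f(R)$. The region $|\xi|>t^{1/6}$ therefore has relative weight
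$O(e^{-ct^{1/3}})$, and dominated convergence applies in the remaining region.
The Gaussian integral over $\xi$ shows that $\Pr_0(j^*>t)$ is asymptotic to
$\Theta$ times the right side of eq.~(\ref{thm1}), where
\[
\Theta=\beta R^2(a-1)(1-\nu^2)/a .
\]

Let $\mathcal G$ be the set of configurations with
$|\|A\|-\lambda_*|\le t^{3/5}$ and $H'\le t^{1/3}$. For $|\xi|\le t^{1/6}$ we have
$\lambda(v)=\lambda_*+O(t^{1/2})$. Outside $\mathcal G$, the event
$\|A\|>\lambda(v)$ then forces $\|A\|>\lambda(v)+t^{1/3}$ or $H'>t^{1/3}$.
By eqs.~(\ref{Atail}) and (\ref{Aweight}), the complement of $\mathcal G$
contributes only a fraction $O(e^{-ct^{1/3}})=o(1/\Theta)$ of eq.~(\ref{jstar}).
Since $|j|\le j^*$, it can be discarded.

(iii) On $\mathcal G$ we have $A=M(x)+O(t^{1/3})$. Its eigenvalues satisfy
$\lambda_1=\|A\|\sim\lambda_*$ and $\lambda_2,\lambda_3\sim\lambda_*/(2a)$,
uniformly. They are positive, so $|j|$ increases along each ray $p=vn$. In the
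eigenbasis, the speed $v(n)$ at which $|j|=t$ solves
\[
t^2=v^2\Bigl(\frac{v^2}2+\lambda_1\Bigr)^2
\Bigl[1-\sum_{k=2,3}(1-\nu_k^2)n_k^2\Bigr],
\quad\nu_k=\frac{v^2+2\lambda_k}{v^2+2\lambda_1}.
\]
Let $\vartheta$ be the angle between $n$ and the first axis, and let $v_0\sim R$
be the solution at $\vartheta=0$. Then $j^*>t$ means $|p|>v_0$.
All solutions lie in $[v_0,(2t)^{1/3}]$, where $\nu_k$ stays below a constant
smaller than one. For $v\sim R$ we have $\nu_k\to\nu$.
The logarithmic derivative of $v(v^2/2+\lambda_1)$ is at most $3/v$, and it is
asymptotic to $a/[(a-1)R]$ for $v\sim R$. It follows that
\[
\tfrac12\beta[v(n)^2-v_0^2]\ge c\,\Theta\sin^2\vartheta
\]
for all $n$, and that the left side is asymptotic to $\frac12\Theta\sin^2\vartheta$
when $t\to\infty$ and $\sin\vartheta\to0$.

The Maxwell tail beyond a large speed $v$ is asymptotic to
$\sqrt{2\beta/\pi}\,v\,e^{-\beta v^2/2}$. Averaging over the two polar caps gives,
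uniformly on $\mathcal G$,
\[
\frac{\Pr_0(|j|>t\mid\omega)}{\Pr_0(j^*>t\mid\omega)}
\sim\int_0^\infty\vartheta\,e^{-\Theta\vartheta^2/2}d\vartheta=\frac1\Theta .
\]
This proves eq.~(\ref{thm1}). The same estimates show that, conditionally on
$|j|>t$, we have $|p|\sim R$ and $U(x)\sim\lambda_*/a$, and that $p$ becomes
parallel or antiparallel to $x$. Hence $|j_K|\sim R^3/2$,
$|j_U|\sim\lambda_*R/(2a)$, and $|j|\sim(a-1)R^3$, which gives
eq.~(\ref{shares}). \hfill$\square$

\medskip
Since $c_1^3=27(a-1)/(8a^3)$ equals $1/2$ at $a=3/2$ and decreases beyond it, we
always have $c_1<c_0$. For $\kappa=1$ we find $c_1\approx0.271$, against
$c_0\approx0.794$, and the shares in eq.~(\ref{shares}) are $1/23$, $22/575$, and
$528/575$. Thus the exponent $2/3$ of ref.~\cite{SOI} is correct, but the far tail
is not the kinetic one: about $92\%$ of a very large flux is carried by $j_F$.

We turn to the local flux. Define
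\begin{align}
c_2&=\frac3{2a}\Bigl(\frac{2a-1}4\Bigr)^{1/3}<c_1,\\
I(t,D)&=\min_{0\le y\le t}\Bigl[\frac{(t-y)^2}{2D}+\beta c_2y^{2/3}\Bigr].
\end{align}
For a unit vector $e$, the variance of $j\cdot e$ at fixed positions is
\[
\phi(A)=\frac{35}{4\beta^3}+\frac{5\,e\cdot Ae}{\beta^2}+\frac{|Ae|^2}{\beta}.
\]
Let $\sigma^2=\max_e\rho\langle\phi(A)\rangle_0$. In an isotropic state this is
$\rho\langle|j|^2\rangle_0/3$.

The Gaussian regime requires the absence of phase coexistence, in the following
sense. We say that a state satisfies (C) if, for every bounded function $F$ of the
relative positions of the neighbors within a fixed distance and every $\delta>0$,
there is $c>0$ with
\[
\Pr\Bigl(\Bigl|\frac1V\sum_{q_i\in\Lambda}F_i-\rho\langle F\rangle_0\Bigr|>\delta\Bigr)
\le e^{-cV}
\]
for all large $V$.

Condition (C) holds whenever the equilibrium state at $(z,\beta)$ is unique, and
in particular for small $z$ \cite{Ruelle}. This follows from Georgii's
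theorems\cite{G94,G95} for superstable regular potentials that diverge
nonintegrably at the origin. They state that the periodized empirical field of a
tempered Gibbs state obeys a large deviation principle of speed $V$, in the
topology of local observables that grow at most linearly in the particle number.
The rate function has compact level sets and vanishes only at the
translation-invariant tempered Gibbs states. Periodization changes only the terms
in a boundary layer, whose population is controlled by eq.~(\ref{ruelle}).

\medskip\noindent{\bf Theorem 2.}
{\it Let $t\to\infty$ and $t^2/V\to\infty$, with $V$ fixed or growing.

{\rm(a)} In every equilibrium state, if $t/V^{3/4}\to\infty$, then
\begin{equation}
-\log\Pr(|S|>t)\sim\beta c_2t^{2/3}.
\end{equation}

{\rm(b)} If the state satisfies {\rm(C)}, then with no further restriction
\begin{equation}
-\log\Pr(|S|>t)\sim I(t,\sigma^2V).
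\label{thm2}
\end{equation}}

\noindent{\it Proof.}
Passing to subsequences, we may assume that $t^{4/3}/V$ has a limit in
$[0,\infty]$. If the limit is infinite, then
$I(t,\sigma^2V)\sim\beta c_2t^{2/3}$ and (b) reduces to (a). Otherwise
$t=O(V^{3/4})$ and $V\to\infty$. By a finite net of directions, it suffices to
bound $\Pr(S\cdot e>t)$ from above for each fixed $e$ and from below for one $e$.

(i) {\it A moment bound.}
For a set $X$ of particles, let $W_X$ be the sum of $h$ over all pairs with a
member in $X$. Then $H_i\le W_X$ for $i\in X$, and $\sum_{i\in X}H_i\le2W_X$.
For $0<\theta<\beta/a$ and all $\zeta\ge0$ we claim that
\begin{equation}
\Bigl\langle\sum_{X\subset\omega\cap\Lambda}\zeta^{|X|}e^{\theta W_X}\Bigr\rangle
\le e^{C\zeta V},
\label{moment}
\end{equation}
with $C$ independent of $\zeta$ and $V$.

Since $\theta h-\beta U\le-cU_++C\psi$, eqs.~(\ref{gnz}) and (\ref{psi}) bound the
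terms with $|X|=k$ by
\[
\frac{(\zeta z)^k}{k!}\int_{\Lambda^k}\!dX\,
\exp\Bigl(-c\sum_{l<m}U_+(x_l-x_m)+C\sum_\Delta m_\Delta^2\Bigr).
\]
Divide each cell into $N^3$ equal subcubes, and let $P$ count the pairs of $X$
that share a subcube. The Cauchy--Schwarz inequality gives
$\sum m_\Delta^2\le N^3(k+2P)$, while $\sum U_+\ge c'N^{12}P$ for large $N$.
For a fixed large $N$ the exponent is thus at most $Ck$. Summing over $k$ proves
eq.~(\ref{moment}).

(ii) {\it The largest flux for a given energy.}
Put $\mathcal E_X=\sum_{i\in X}p_i^2/2+W_X/a$. We claim that
\begin{equation}
\Bigl|\sum_{i\in X}j_i\Bigr|\le(\mathcal E_X/c_2)^{3/2}.
\label{pair}
\end{equation}
Order the speeds in $X$ as $v_1\ge v_2\ge\cdots$, with $v_2=0$ if $|X|=1$. The two
constraints on the $H_i$ give $\sum v_iH_i\le W_X(v_1+v_2)$. Write $s=v_1+v_2$ and
$\mathcal E'=(v_1^2+v_2^2)/2+W_X/a$. Then
\begin{align*}
\frac{v_1^3+v_2^3}2+W_Xs
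&=as\mathcal E'-\frac{2a-1}8s^3-\frac{2a-3}8s(v_1-v_2)^2\\
&\le(\mathcal E'/c_2)^{3/2},
\end{align*}
where we dropped the last term and maximized over $s$. Each remaining particle
contributes $v_i^3/2=(v_i^2/2c_0)^{3/2}$. Since $c_2<c_0$ and $x^{3/2}$ is
superadditive, eq.~(\ref{pair}) follows.

(iii) {\it Upper bound.}
Let $K=t^{1/10}$, and let $X$ be the set of particles in $\Lambda$ with
$p_i^2/2+H_i>K$. Let $S_0$ be the sum of $j_i\cdot e$ over the other particles in
$\Lambda$, and put
\[
D=\sum_{q_i\in\Lambda}\phi(A_i)1_{\{H_i\le K\}} .
\]
Fix $0<\theta<\beta$ and $\eta>0$ with $\theta+2a\eta<\beta$. We evaluate
$\langle e^{\tau S_0+\theta\mathcal E_X}\rangle$ for $0\le\tau=O(t^{-1/3})$ by
fixing the positions and summing over the possible sets $X$. For each set the
momentum integral factorizes.

A particle outside $X$ has $|j_i|\le\sqrt2K^{3/2}$, so $\tau|j_i|\to0$ uniformly.
By the symmetry $p_i\to-p_i$, its factor is at most
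\[
\exp\bigl[(1+o(1))\tau^2\phi(A_i)1_{\{H_i\le K\}}/2\bigr].
\]
A particle in $X$ gives the average of $e^{\theta p^2/2}$ restricted to
$p^2/2+H_i>K$, which is at most $Ce^{\eta(H_i-K)}$. Apply eq.~(\ref{moment}) with
exponent $\theta/a+2\eta$ and $\zeta=Ce^{-\eta K}$. Since $Ve^{-\eta K}\to0$,
\begin{equation}
\bigl\langle e^{\tau S_0+\theta\mathcal E_X};D\le D_0\bigr\rangle
\le2e^{(1+o(1))\tau^2D_0/2}
\label{joint}
\end{equation}
for any deterministic $D_0$.

Suppose that $D_0\ge ct^{4/3}$. Fix an integer $N\ge2$ and put $t'=(1-1/N)t$.
By eq.~(\ref{pair}), the event $S\cdot e>t$ implies either
$\mathcal E_X\ge c_2t^{2/3}$, or
\[
\mathcal E_X\ge c_2y^{2/3}\quad\mbox{and}\quad S_0\ge t'-y
\]
for one of the values $y=0,t/N,\dots,t'$. Use Markov's inequality in
eq.~(\ref{joint}), with $\tau=0$ in the first case and $\tau=(t'-y)/D_0$ in the
second. We have $I(t',D_0)\ge(1-1/N)^2I(t,D_0)$. Letting $\theta\to\beta$ and
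$N\to\infty$ after the limit in $t$, we obtain, provided $I(t,D_0)\to\infty$,
\begin{equation}
\Pr(S\cdot e>t)\le\Pr(D>D_0)+e^{-(1-o(1))I(t,D_0)} .
\label{upper}
\end{equation}

(iv) {\it Control of $D$.}
For $b\ge0$ let
\[
Z_b=\sum_{q_i\in\Lambda}(1+H_i^2)1_{\{b\le H_i\le K\}} .
\]
Fix $0<\eta<\beta/(2a)$ and put $\mu=\eta/(2K)$. For $b\le H\le K$,
\[
e^{\mu(1+H^2)}-1\le C\mu\,e^{-\eta b/4}e^{\eta H}.
\]
Expand $e^{\mu Z_b}$ as a product over particles and use eq.~(\ref{moment}) with
exponent $2\eta$. This gives
$\langle e^{\mu Z_b}\rangle\le\exp(C\mu Ve^{-\eta b/4})$, and hence
\begin{equation}
\Pr(Z_b>CVe^{-\eta b/4}+y)\le e^{-\eta y/(2K)},
\label{Zb}
\end{equation}
with $C$ independent of $b$ and $K$.

In case (a) take $D_0=\delta t^{4/3}\gg V$. Since $D\le CZ_0$, eq.~(\ref{Zb})
gives $\Pr(D>D_0)\le e^{-ct^{4/3}/K}$, which is negligible. Moreover
$I(t,\delta t^{4/3})/t^{2/3}\to\beta c_2$ as $\delta\to0$. This proves the upper
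bound in (a).

If $t=O(V^{3/4})$, take $D_0=(\sigma^2+\delta)V$. For large $b$, eq.~(\ref{Zb})
shows that the terms with $H_i\ge b$ contribute at most $\delta V/3$ to $D$,
except with probability $e^{-cV/K}$. Let $A_i^\flat$ and $H_i^\flat$ include only
the neighbors within a distance $r_1$. Then
\[
\phi(A_i)1_{\{H_i<b\}}\le
\phi(A_i^\flat)1_{\{H_i^\flat<b\}}+C_b(H_i-H_i^\flat).
\]
By eq.~(\ref{Atail}) and the bound (\ref{moment}), $\|A\|$ and $H$ have all
moments under $\Pr_0$. Thus
$\langle\phi(A^\flat)\rangle_0\to\langle\phi(A)\rangle_0$ as $r_1\to\infty$.
For large $r_1$, condition (C) then bounds the sum of the first terms by
$(\sigma^2+\delta/3)V$, except with probability $e^{-cV}$.
The sum of the second terms is at most
\[
CC_b\sum_{|w|>r_1-2}\psi(w)\sum_{\Delta\subset\Lambda}(n_\Delta^2+n_{\Delta+w}^2).
\]
The total weight $\sum_{|w|>r_1-2}\psi(w)$ tends to zero as $r_1\to\infty$.
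Jensen's inequality and eq.~(\ref{ruelle}) show that, for large $r_1$, this sum
exceeds $\delta V/3$ with probability at most $e^{-V}$.
Altogether $\Pr(D>D_0)\le e^{-cV/K}$. This is negligible in eq.~(\ref{upper}),
because $V/K\gg V^{1/2}$ and $I(t,D_0)=O(V^{1/2})$. Letting $\delta\to0$ proves
the upper bound in (b).

(v) {\it Lower bound.}
Take $e$ with $\rho\langle\phi\rangle_0=\sigma^2$. Choose a fixed $\xi\in[0,1]$
for which $y=\xi t$ is asymptotically optimal in $I$. We take $\xi=1$ in case (a),
and we can take $\xi<1$ when $t=O(V^{3/4})$.

Let $\Omega$ be the event that $\omega$ has no point with $|q|\le2$ and that
$\sum_{q\in\omega}\psi(q)\le L$. The ball is empty with positive probability.
Otherwise eq.~(\ref{gnz}) would give probability zero to every occupation number
of the ball. Hence $\Pr(\Omega)>0$ for a fixed large $L$.

If $\xi>0$, put
\[
v=\Bigl(\frac{(1+\delta)\xi t}{4a-2}\Bigr)^{1/3},\qquad
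\lambda=\Bigl(2a-\frac32\Bigr)v^2 .
\]
Into $\omega\in\Omega$ we insert two particles with $|x_1|\le1/4$ and
$\ell(|x_2-x_1|)\in[\lambda,\lambda+1]$. We require the direction of $x_2-x_1$ to
lie within $1/t$ of $e$, and both momenta to lie within $1/t$ of $ve$. These
choices fill a phase volume of at least $t^{-C}$. The flux of the pair along $e$
is asymptotic to $2v(v^2/2+\lambda)=(1+\delta)\xi t$, and its energy is asymptotic
to
\[
v^2+\lambda/a=c_2[(1+\delta)\xi t]^{2/3}.
\]
Its interaction energy with $\omega$ is nonpositive, since all the distances
exceed one. The two particles are alone in the ball, so eq.~(\ref{gnz}) counts each
resulting configuration at most twice. Therefore
\begin{align*}
\Pr(S\cdot e>t)\ge{}&e^{-(1+o(1))\beta c_2[(1+\delta)\xi t]^{2/3}}\\
&\times\inf_{x_1,x_2}\Pr\bigl(\Omega,\ S'\ge(1-\xi)t\bigr).
\end{align*}
Here $S'$ is the flux along $e$ of the particles of $\omega\cap\Lambda$ in the
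presence of the pair. For $\xi=0$ no pair is inserted, and the argument below is
applied to $S\cdot e$ itself.

For $\xi=1$ the last probability is at least $\Pr(\Omega)/2$ by momentum reversal.
This completes (a).

For $\xi<1$, keep only the terms of $S'$ with $|p_i|\le b$ and $H_i\le b$, where
$H_i$ is computed without the pair. Reversing the momenta of all other terms shows
that this costs at most a factor $1/2$. Given the positions, the kept terms are
independent, centered, and uniformly bounded. Condition (C), with approximation in
$L^1(\Pr_0)$ by bounded local functions, shows that their total variance divided
by $V$ converges in probability to a number $\sigma_b^2$. On $\Omega$ the pair
changes this total variance by only $O(1)$. Also $\sigma_b^2\to\sigma^2$ as
$b\to\infty$.

We now use Kolmogorov's lower exponential bound\cite{Stout}. A sum of independent,
centered, uniformly bounded variables with total variance $s^2$ exceeds $u$ with
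probability at least $e^{-(1+o(1))u^2/(2s^2)}$ when $u/s\to\infty$ and
$u/s^2\to0$. Both conditions hold for $u=(1-\xi)t$. Letting $b\to\infty$ and
$\delta\to0$ completes the proof. \hfill$\square$

\medskip
The minimum in eq.~(\ref{thm2}) is attained at $y=0$, giving the Gaussian value,
as long as $t$ is below
\begin{equation}
t_c=\bigl(2^{7/3}\beta c_2\sigma^2V/3\bigr)^{3/4}.
\end{equation}
Indeed, $y=\xi t>0$ improves on $y=0$ exactly when
$\xi^{1/3}(2-\xi)>2\beta c_2\sigma^2V/t^{4/3}$, and the left side is largest at
$\xi=1/2$. At $t_c$ the minimizer jumps to $y=t/2$, and it tends to the whole flux
for $t\gg t_c$.

This competition between a Gaussian background and one large term is known for
independent variables from the work of Nagaev\cite{Nagaev}. The variational form
of $I$, and a truncation scheme for that case, are given by Brosset
{\it et al.}\cite{Brosset} What is new here is its validity for the dependent
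fluxes of a Gibbs state, and the identification of the large term. In an isotropic
state, a sum of $\rho V$ independent copies of $j$ obeys eq.~(\ref{thm2}) with the
same $\sigma^2$, but with $c_1$ in place of $c_2$. The true constant is smaller
because two colliding particles share one pair energy and both transport it. The
values of $(c_0,c_1,c_2)$ are approximately $(0.794,\,0.271,\,0.218)$ for
$\kappa=1$ and $(0.794,\,0.407,\,0.333)$ for $\kappa=1/2$.

We have obtained the equilibrium tails of both the microscopic and the local flux.
They are asymptotic statements, and we have not estimated the flux at which they
become accurate at the state point simulated in ref.~\cite{SOI}. The crossover
formula (\ref{thm2}) is also not claimed at phase coexistence. Two consequences
bear on nonequilibrium studies. A temperature read from the far tail of the full
flux with eq.~(\ref{ideal}) is too high by the factor $c_0/c_1$, although one read
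from $j_K$ alone\cite{Yukawa} is unaffected. Furthermore, the local flux departs
from an independent sum of single-particle fluxes already in equilibrium, once
$|S|$ exceeds $t_c$. Such a departure signals anomalous transport only if it also
differs from eq.~(\ref{thm2}).

\end{document}
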